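\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\setlist{itemsep=0.2em,topsep=0.4em}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\VolS}{\operatorname{Vol}^{S}}

\title{An elementary proof of a uniform gap above the\\
Brito--Chac\'on--Naveira bound for the Sasaki volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
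\maketitle

\begin{abstract}
Brito, Chac\'on and Naveira showed that a smooth unit vector field $V$ on
$S^{2m+1}$ has Sasaki volume at least $c_m\vol(S^{2m+1})$, with
$c_m=4^m/\binom{2m}{m}$. Matuzas showed, by a compactness argument for
integral currents, that the infimum exceeds this number when $m\ge2$.
We give a short direct proof of his theorem. It also shows that the bound can
be multiplied by $4/\sqrt{15}$ for every $m\ge2$.

The proof compares $V(x)$ with $V(-x)$ along two families of curves. One
family shows that a field of nearly extremal volume is nearly odd, and the
other shows that it is nearly even. The only tools are Sard's theorem, the
coarea formula and linear algebra.
\end{abstract}

{\small\noindent\textbf{MSC 2020:} 53C20, 53C65 (primary); 53C38 (secondary).\par}

\tableofcontents

\section{Introduction and main result}\label{sec:intro}

Let $V$ be a smooth unit vector field on the unit sphere
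$S^n\subset\R^{n+1}$, where $n=2m+1$. The volume of its graph for the Sasaki
metric is
\[
\VolS(V)=\int_{S^n}\rho\,d\vol,
\qquad
\rho=\sqrt{\det\bigl(I+(\nabla V)^\top\nabla V\bigr)}.
\]
On $S^3$ the minimizers are the Hopf fields, by a theorem of Gluck and Ziller
\cite{GZ}. For general $m$, Brito, Chac\'on and Naveira \cite{BCN} proved
\begin{equation}\label{eq:bcn}
\VolS(V)\ge c_m\vol(S^{2m+1}),
\qquad c_m=\frac{4^m}{\binom{2m}{m}}.
\end{equation}
The right side is the volume of a radial field, the gradient of the distance
from a point, which has two singularities. For $m\ge2$ they showed that
\eqref{eq:bcn} is strict for each smooth field. Matuzas \cite{Mat} then
proved that it remains strict for the infimum. He passes to a calibrated
limit current, splits off its graph part, and identifies that part by Sobolev
regularity and rigidity theorems. This gives no estimate for the gap. We
prove his theorem in the following stronger form.

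\begin{theorem}[Uniform gap above the BCN bound]\label{thm:main}
For every $m\ge2$ and every smooth unit vector field $V$ on $S^{2m+1}$,
\[
\VolS(V)\ge\frac{4}{\sqrt{15}}\,c_m\vol(S^{2m+1}).
\]
In particular, $\inf_V\VolS(V)>c_m\vol(S^{2m+1})$.
\end{theorem}

\subsection*{Proof architecture}
The tangent spaces at $x$ and $-x$ are the same subspace $x^\perp$ of
$\R^{n+1}$, so we can form the normalized angle
\[
\psi(x)=\frac1\pi\,\angle\bigl(V(x),V(-x)\bigr)\in[0,1].
\]
It equals $1$ for odd fields, such as Hopf fields, and $0$ for even fields,
such as radial fields. Section~\ref{sec:prelim} defines two nonnegative
functions $P$ and $Q$ of $\nabla V$. With a bar denoting the mean over $S^n$,
we prove three estimates.

\begin{enumerate}[label=\textup{(\roman*)}]
\item The fibers of $(x,\theta)\mapsto\cos\theta\,x+\sin\theta\,V(x)$ join
antipodal points, and give
$\overline P\ge\sqrt{1+(1-\overline\psi)^2/5}$ (Section~\ref{sec:odd}).
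\item Great circles join antipodal points, and give
$\overline Q\ge\overline\psi$ (Section~\ref{sec:even}).
\item At every point, $P^2+Q^2/10\le(\rho/c_m)^2$
(Section~\ref{sec:pointwise}).
\end{enumerate}
Since $\overline\psi$ and $1-\overline\psi$ cannot both be small, the theorem
follows (Section~\ref{sec:proof}).

\subsection*{Relation to earlier work}
No result of \cite{BCN} or \cite{Mat} is assumed, but several ideas are
borrowed. The map in (i) is a normalized form of Milnor's map $x+tV(x)$
\cite{Mil78}, which Brito, Langevin and Rosenberg \cite{BLR} used to compute
curvature integrals. Following a regular fiber from one boundary point to
another is the device in Hirsch's proof of the no-retraction theorem; see
\cite[\S2]{Mil65}. In (ii) we use that an angle is the mean of its
projections, as in F\'ary \cite{Fary}. Estimate (iii) is a quantitative
counterpart of the equality condition of \cite{BCN}, namely that $V$ be
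geodesic with umbilic orthogonal distribution. Its first step adapts the
comass estimate of \cite[Section~3]{Mat}, where a rotating determinant is
bounded by the AM--GM inequality and averaged over the angle. What we add is
the two-sided comparison at antipodal points, which replaces the whole
limiting argument.

\section{Geometric setting and conventions}\label{sec:prelim}

\subsection{The derivative of a unit field}
Fix $m\ge2$ and put $d=2m$. We view $V$ as a map $S^n\to\R^{n+1}$, with
differential $DV$. At $x\in S^n$ let $H=\{x,V(x)\}^\perp$, a space of
dimension $d$. Since $|V|=1$, the map $\nabla V$ takes values in $H$. Put
\[
b=\nabla_VV\in H,
\qquad
M=\nabla V|_H:H\to H,
\qquad
B_\theta=\cos\theta\,I+\sin\theta\,M.
\]
The Gauss formula and the identity $\det(I+L^\top L)=\det(I+LL^\top)$ give
\begin{equation}\label{eq:DV}
DV(V)=b-x,\qquad DV(e)=Me\quad(e\in H),\qquad
\rho^2=\det(I+MM^\top+bb^\top).
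\end{equation}
Matrix norms are Hilbert--Schmidt norms, and $\adj$ is the adjugate. For an
endomorphism $B$ of $H$ and $t\in\R$,
\begin{equation}\label{eq:rankone}
\det(BB^\top+t\,bb^\top)=(\det B)^2+t\,|\adj(B)b|^2.
\end{equation}
For invertible $B$ this follows by factoring out $B$ and $B^\top$, and in
general by continuity.

A unit vector $u\in T_xS^n$ other than $\pm V(x)$ can be written uniquely as
\begin{equation}\label{eq:polar}
u=\cos\varphi\,V+\sin\varphi\,e,
\qquad 0<\varphi<\pi,\quad e\in H,\quad |e|=1.
\end{equation}
We write $\E$ for the mean over unit vectors $u\in T_xS^n$. Under this mean
$e$ is uniform and independent of $\varphi$, and $\varphi$ has density
proportional to $\sin^{d-1}\varphi$.

\begin{definition}
Set $k(x,u)=|e\wedge(Me+\cot\varphi\,b)|$, and
\[
P(x)=\frac1\pi\int_0^\pi
\sqrt{\det\bigl(B_\theta B_\theta^\top+\tfrac15bb^\top\bigr)}\,d\theta,
\qquad
Q(x)=\E\,k(x,u).
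\]
\end{definition}

\subsection{Two standard facts}
Let $F:S^n\times[0,\pi]\to S^n$ be smooth. Give the domain the product metric
and put $JF=\sqrt{\det(DF\,DF^\top)}$.
\begin{enumerate}[label=\textup{(F\arabic*)},leftmargin=3.2em]
\item Almost every $q\in S^n$ is a regular value of $F$ and of its
restriction to the boundary. For such $q$, the fiber $F^{-1}(q)$ is a finite
disjoint union of circles and arcs, and the endpoints of the arcs are exactly
the points of the fiber on the boundary \cite[\S2]{Mil65}.
\item For Borel $g\ge0$, the coarea formula \cite[3.2.22]{Fed} states that
\[
\int_{S^n\times[0,\pi]}g\,JF
=\int_{S^n}\Bigl(\int_{F^{-1}(q)}g\,ds\Bigr)\,d\vol(q).
\]
\end{enumerate}

\section{Antipodal comparison along fibers}\label{sec:odd}

\begin{proposition}[The cost of not being odd]\label{prop:odd}
One has $\overline P\ge\sqrt{1+\frac15(1-\overline\psi)^2}$.
\end{proposition}

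\begin{proof}
Define $F,G:S^n\times[0,\pi]\to S^n$ by
\[
F=\cos\theta\,x+\sin\theta\,V(x),
\qquad
G=-\sin\theta\,x+\cos\theta\,V(x).
\]

\emph{Step 1: the direction of the fibers.}
Write $B=B_\theta$ and $B'=-\sin\theta\,I+\cos\theta\,M$, so that
$\cos\theta\,B-\sin\theta\,B'=I$. By \eqref{eq:DV}, for $e\in H$,
\begin{align*}
DF(\partial_\theta)&=G,& DF(V)&=G+\sin\theta\,b,& DF(e)&=Be,\\
DG(\partial_\theta)&=-F,& DG(V)&=-F+\cos\theta\,b,& DG(e)&=B'e.
\end{align*}
Hence the vector field
$Z=(\det B)(\partial_\theta-V)+\sin\theta\,\adj(B)b$ on $S^n\times[0,\pi]$
satisfies
\begin{equation}\label{eq:Z}
DF(Z)=0,\qquad d\theta(Z)=\det B,\qquad DG(Z)=-\adj(B)b.
\end{equation}
In the splitting $T_FS^n=\R G\oplus H$, a Schur complement and
\eqref{eq:rankone} give
\[
(JF)^2
=\det\begin{pmatrix}
2&\sin\theta\,b^\top\\
\sin\theta\,b&BB^\top+\sin^2\theta\,bb^\top
\end{pmatrix}
=2\det\bigl(BB^\top+\tfrac12\sin^2\theta\,bb^\top\bigr)=|Z|^2.
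\]
Put $g=|Z|^{-1}\sqrt{d\theta(Z)^2+\frac15|DG(Z)|^2}$ where $Z\ne0$, and $g=0$
elsewhere. By \eqref{eq:Z} and \eqref{eq:rankone},
\begin{equation}\label{eq:gJ}
g\,JF=\sqrt{\det\bigl(BB^\top+\tfrac15bb^\top\bigr)}.
\end{equation}

\emph{Step 2: the length of a fiber.}
Let $q$ be as in (F1). Since $F(x,0)=x$ and $F(x,\pi)=-x$, the fiber
$F^{-1}(q)$ meets the boundary only at $(q,0)$ and $(-q,\pi)$. It therefore
contains an arc joining these points, and $Z/|Z|$ is a unit tangent to this
arc. Along the arc, $\theta$ goes from $0$ to $\pi$. The unit vector $G$ goes
from $V(q)$ to $-V(-q)$, and these vectors make the angle $\pi(1-\psi(q))$.
The integral of $g$ over the arc is the length of the curve
$(\theta,G/\sqrt5)$ in the product of a line and a sphere. Thus
\[
\int_{F^{-1}(q)}g\,ds\ge\pi\sqrt{1+\tfrac15(1-\psi(q))^2}.
\]
By (F2) and \eqref{eq:gJ}, the mean over $q$ of the left side is
$\pi\overline P$. The right side is convex in $\psi(q)$, so Jensen's
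inequality finishes the proof.
\end{proof}

\section{Antipodal comparison along great circles}\label{sec:even}

\begin{proposition}[The cost of not being even]\label{prop:even}
One has $\overline Q\ge\overline\psi$.
\end{proposition}

\begin{proof}
For $(x,u)\in T^1S^n$ let $\gamma(t)=\cos t\,x+\sin t\,u$, and let $W(t)$ be
the orthogonal projection of $V(\gamma(t))$ to the fixed space
$\Pi=\{x,u\}^\perp$. It vanishes only when $\gamma'(t)=\pm V(\gamma(t))$.
The pairs $(x,u)$ for which this happens at some time are the images of the
graphs of $\pm V$ under the geodesic flow. They are covered by two smooth
images of $S^n\times\R$, and form a null set because
$n+1<2n-1=\dim T^1S^n$. We discard them.

\emph{Step 1: the turning speed of $W$.}
We claim that $W/|W|$ has speed $k(\gamma(t),\gamma'(t))$. Since
$\Pi=\{\gamma(t),\gamma'(t)\}^\perp$ for all $t$, it suffices to check this
at $t=0$. In the notation \eqref{eq:polar}, $|W(0)|=\sin\varphi$, and the
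orthogonal complement of $W(0)$ in $\Pi$ is $\{x,u,V\}^\perp=H\cap e^\perp$.
The component of $W'(0)$ in this complement is that of
\[
DV(u)=\cos\varphi\,(b-x)+\sin\varphi\,Me,
\]
and has norm $|e\wedge(\cos\varphi\,b+\sin\varphi\,Me)|$. Dividing by
$|W(0)|$ proves the claim. Hence
\begin{equation}\label{eq:turn}
\angle\bigl(W(0),W(\pi)\bigr)\le\int_0^\pi k(\gamma(t),\gamma'(t))\,dt.
\end{equation}

\emph{Step 2: averaging.}
For nonzero vectors $v,v'$ in a Euclidean space and a uniform unit vector
$y$, the probability that $\langle v,y\rangle\langle v',y\rangle<0$ is
$\angle(v,v')/\pi$, as one sees by projecting $y$ to a plane containing $v$
and $v'$. Fix $x$, choose a uniform unit vector $u\in x^\perp$, and then a
uniform unit vector $y\in\Pi$. By symmetry, $y$ is uniform in the unit sphere
of $x^\perp$. Moreover,
\[
\langle W(0),y\rangle=\langle V(x),y\rangle,
\qquad
\langle W(\pi),y\rangle=\langle V(-x),y\rangle.
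\]
Computing the probability of opposite signs in $\Pi$ and in $x^\perp$ gives
$\E\,\angle(W(0),W(\pi))=\pi\psi(x)$.

Now average \eqref{eq:turn} over $T^1S^n$. The left side has mean
$\pi\overline\psi$. The geodesic flow preserves the uniform measure on
$T^1S^n$, so the right side has mean $\pi\overline Q$.
\end{proof}

\section{A pointwise inequality}\label{sec:pointwise}

\begin{proposition}[Volume controls both costs]\label{prop:pointwise}
At every point, $P^2+\frac1{10}Q^2\le(\rho/c_m)^2$.
\end{proposition}

\begin{proof}
Put $A=(I+MM^\top+bb^\top)^{1/2}$, so that $A\ge I$ and $\det A=\rho$. Choose
$\theta_0\in\R$ maximizing $|A^{-1}B_\theta|$, and set
\[
X=A^{-1}B_{\theta_0},\qquad Y=A^{-1}B_{\theta_0+\pi/2},\qquad z=A^{-1}b.
\]
Then $A^{-1}B_{\theta_0+t}=\cos t\,X+\sin t\,Y$, so maximality gives
$\tr(XY^\top)=0$ and $|X|\ge|Y|$. Since
$B_\theta B_\theta^\top+B_{\theta+\pi/2}B_{\theta+\pi/2}^\top=I+MM^\top$, we
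also have
\begin{equation}\label{eq:partition}
XX^\top+YY^\top+zz^\top=I.
\end{equation}
Write $|X|^2=\alpha d$, $|Y|^2=\beta d$ and $|z|^2=\zeta d$. Then
$\alpha\ge\beta$ and $\alpha+\beta+\zeta=1$. We bound both $P$ and $Q$ in
terms of
\[
\tau=\beta+2\zeta\in[0,2].
\]

\emph{Step 1: the bound for $P$.}
For a positive semidefinite $d\times d$ matrix $K$, the AM--GM inequality
gives $\sqrt{\det K}\le(\tr K/d)^m$. Factoring out $A$ on both sides, we get
\[
\sqrt{\det\bigl(B_{\theta_0+t}B_{\theta_0+t}^\top+\tfrac15bb^\top\bigr)}
\le\rho\,\bigl((\alpha-\beta)\cos^2t+\beta+\tfrac15\zeta\bigr)^m.
\]
Both sides have period $\pi$. Let $\|\cdot\|_p$ be the $L^p$ norm for the
probability measure $dt/\pi$ on $[0,\pi]$, and put $w=\|\cos^2t\|_m$. Wallis'
formula gives $w^m=1/c_m$. Since $m\ge2$, we have
$w\ge\|\cos^2t\|_2=\sqrt{3/8}>3/5$. By Minkowski's inequality,
\[
(P/\rho)^{1/m}
\le(\alpha-\beta)w+\beta+\tfrac15\zeta
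\le w\bigl(\alpha+\tfrac23\beta+\tfrac13\zeta\bigr)
=w\bigl(1-\tfrac13\tau\bigr).
\]
Therefore
\begin{equation}\label{eq:P}
(c_mP/\rho)^2\le\bigl(1-\tfrac13\tau\bigr)^{2m}
\le\exp\bigl(-\tfrac23m\tau\bigr)\le\frac{3}{3+2m\tau}.
\end{equation}

\emph{Step 2: the bound for $Q$.}
Symmetry gives $\E\cot\varphi=0$, and integration by parts gives
\[
\E\cot^2\varphi
=\frac{\int_0^\pi\cos^2\varphi\,\sin^{d-3}\varphi\,d\varphi}
{\int_0^\pi\sin^{d-1}\varphi\,d\varphi}
=\frac1{d-2}\le\frac2d.
\]
Since $e$ and $\varphi$ are independent,
\begin{equation}\label{eq:Q2}
Q^2\le\E\,k^2\le\E\,|e\wedge Me|^2+\frac2d\,|b|^2.
\end{equation}
We estimate the right side in two ways. First, $\E|Me|^2=|M|^2/d$, and
$|M|^2+|b|^2\le\rho^2$ by \eqref{eq:DV}. Hence $Q^2\le\rho^2/m$.

Second, all eigenvalues of $A$ are at least $1$, so $A$ stretches vectors and
bivectors by a factor of at most $\det A=\rho$. Also $|Xe|\le1$ by
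\eqref{eq:partition}. Thus $|b|\le\rho|z|$ and
\[
|e\wedge Me|=|B_{\theta_0}e\wedge B_{\theta_0+\pi/2}e|
=|AXe\wedge AYe|\le\rho\,|Ye|.
\]
As $\E|Ye|^2=\beta$, inequality \eqref{eq:Q2} gives
$Q^2\le\rho^2(\beta+2\zeta)=\rho^2\tau$.

Finally, $c_m^2\le4m$. This follows by induction from $c_1=2$ and
$(c_{m+1}/c_m)^2=\bigl(\frac{2m+2}{2m+1}\bigr)^2\le\frac{m+1}m$. The two
estimates for $Q$ now give
\begin{equation}\label{eq:Q}
(c_mQ/\rho)^2\le4\min(m\tau,1).
\end{equation}

\emph{Step 3: adding the bounds.}
For $s\ge0$ one has $\frac{2s}{3+2s}\ge\frac25\min(s,1)$. Taking $s=m\tau$ in
\eqref{eq:P} and \eqref{eq:Q}, we obtain
\[
\Bigl(\frac{c_m}{\rho}\Bigr)^2\Bigl(P^2+\frac{Q^2}{10}\Bigr)
\le\frac3{3+2s}+\frac25\min(s,1)\le1.
\qedhere
\]
\end{proof}

\section{Proof of the uniform gap}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:pointwise} and Jensen's inequality for the norm
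$(p,q)\mapsto\sqrt{p^2+q^2/10}$ give
$(\overline\rho/c_m)^2\ge\overline P{}^{\,2}+\frac1{10}\overline Q{}^{\,2}$.
By Propositions~\ref{prop:odd} and~\ref{prop:even},
\[
\left(\frac{\VolS(V)}{c_m\vol(S^n)}\right)^2
\ge1+\frac{(1-\overline\psi)^2}{5}+\frac{\overline\psi{}^{\,2}}{10}
=\frac{16}{15}+\frac3{10}\Bigl(\overline\psi-\frac23\Bigr)^2
\ge\frac{16}{15}.
\qedhere
\]
\end{proof}

\section{Consequences, limitations, and an open question}\label{sec:remarks}

\subsection{The size of the gap}
Theorem~\ref{thm:main} supplies the explicit gap constant sought in
\cite[Section~11]{Mat}, although not through the flat-norm estimate proposed
there. The factor $4/\sqrt{15}=1.0327\ldots$ has not been optimized, and the
infimum is not determined. Pedersen's examples \cite{Ped} have volume
asymptotic to $\sqrt{2\pi m}\,\vol(S^{2m+1})$, while $c_m\sim\sqrt{\pi m}$. So
the factor cannot be replaced by one that tends to infinity with $m$.

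\begin{problem}
Does $\inf_V\VolS(V)\big/\bigl(c_m\vol(S^{2m+1})\bigr)$ tend to $\sqrt2$, as
Pedersen's conjecture \cite{Ped} on the infimum predicts?
\end{problem}

\subsection{The three-dimensional case}
Propositions~\ref{prop:odd} and~\ref{prop:even} also hold for $m=1$. In every
dimension they are equalities for a Hopf field, which has $P=Q=\psi=1$ and
$\rho=2^m$. Only Proposition~\ref{prop:pointwise} uses $m\ge2$. It fails for
the Hopf fields on $S^3$, where $\rho=c_1=2$, in agreement with \cite{GZ}.

\begin{thebibliography}{99}

\bibitem{BCN}
F.~B. Brito, P.~M. Chac\'on and A.~M. Naveira,
\emph{On the volume of unit vector fields on spaces of constant sectional
curvature}, Comment. Math. Helv. \textbf{79} (2004), 300--316.

\bibitem{BLR}
F.~Brito, R.~Langevin and H.~Rosenberg,
\emph{Int\'egrales de courbure sur des vari\'et\'es feuillet\'ees},
J. Differential Geom. \textbf{16} (1981), 19--50.

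\bibitem{Fary}
I.~F\'ary,
\emph{Sur la courbure totale d'une courbe gauche faisant un n\oe ud},
Bull. Soc. Math. France \textbf{77} (1949), 128--138.

\bibitem{Fed}
H.~Federer, \emph{Geometric Measure Theory}, Springer, 1969.

\bibitem{GZ}
H.~Gluck and W.~Ziller,
\emph{On the volume of a unit vector field on the three-sphere},
Comment. Math. Helv. \textbf{61} (1986), 177--192.

\bibitem{Mat}
J.~Matuzas,
\emph{A strict gap above the Brito--Chac\'on--Naveira bound for the Sasaki
volume on higher odd spheres}, arXiv:2602.22961 (2026), revised version.

\bibitem{Mil65}
J.~Milnor, \emph{Topology from the Differentiable Viewpoint},
University Press of Virginia, 1965.

\bibitem{Mil78}
J.~Milnor,
\emph{Analytic proofs of the ``hairy ball theorem'' and the Brouwer fixed
point theorem}, Amer. Math. Monthly \textbf{85} (1978), 521--524.

\bibitem{Ped}
S.~L. Pedersen, \emph{Volumes of vector fields on spheres},
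Trans. Amer. Math. Soc. \textbf{336} (1993), 69--78.

\end{thebibliography}

\end{document}
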